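# The Campana–Peternell conjecture for Frobenius split varieties and in large characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe, and Kanemitsu and Watanabe, have asked whether a smooth Fano variety with nef tangent bundle in characteristic $p>0$ is homogeneous. We answer this for Frobenius split varieties in every characteristic, and for all varieties once $p$ exceeds a bound depending on the dimension. The proof reduces to the complex case, recently settled by Jiang and Li. Its main part is a rigidity theorem with no restriction on $p$: a smooth specialisation of a flag variety is a flag variety if its tangent bundle is nef. We also extend to every characteristic the characterisation of complete flag varieties by their $\mathbb P^1$-fibrations.

# 1. Introduction

## 1.1 Overview of earlier work

Mori [Mor] proved, in every characteristic, that projective space is the only smooth projective variety with ample tangent bundle. Campana and Peternell [CP] conjectured that a complex Fano manifold with nef tangent bundle is a flag variety $G/P$. We shall use two results over $\mathbb C$, from [OSWW] and from the preprint [JL, Cor. 37.2].

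**Theorem (Occhetta–Solá Conde–Watanabe–Wiśniewski).** *A complex Fano manifold whose elementary contractions are all smooth $\mathbb P^1$-fibrations is a complete flag variety $G/B$.*

**Theorem (Jiang–Li).** *A complex Fano manifold with nef tangent bundle is a flag variety.*

By the Lefschetz principle, both hold over any algebraically closed field of characteristic zero.

In characteristic $p$, Kanemitsu and Watanabe [KW] showed that a smooth projective variety with nef tangent bundle has a smooth fibration $X\to M$ with the following properties: $T_M$ is numerically flat, and the fibres are Fano varieties with nef tangent bundle. They ask, following [Wat], whether these fibres are homogeneous. Besides Mori's theorem, there are results in dimension at most three [Wat], for fourfolds of Picard number greater than one [TW], and for varieties whose Frobenius morphism lifts modulo $p^2$ [KW].

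Lifting to characteristic zero does not by itself answer the question, because flag varieties can degenerate smoothly. Over $\mathbb C$, those of Picard number one are rigid [HM], with one exception [PP]. In equal characteristic $p$, Gutt [Gut] proved rigidity of cominuscule varieties when $p$ exceeds a bound depending on the variety and on a polarisation of the family. We need a statement that covers mixed characteristic, every $p$ and every $G/P$.

## 1.2 Main results

**Theorem.** *Let $X$ be a smooth Fano variety of dimension $n$ with nef tangent bundle, over an algebraically closed field of characteristic $p>0$. Then $X$ is a flag variety if and only if it is Frobenius split, and if and only if it lifts to characteristic zero. There is an integer $p(n)$ such that these conditions hold whenever $p>p(n)$.*

This combines Theorems 5.1 and 5.6. Corollary 5.2 describes all Frobenius split varieties with nef tangent bundle.

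Chapter 2 collects facts about valuations and limits of cycles. Chapter 3 recovers the standard integral model of $G/B$ from models of its Schubert lines, provided these satisfy the braid relations. Chapter 4 constructs such models from limits of Schubert varieties and proves the rigidity theorem, Theorem 4.7. Chapter 5 contains the applications. Among them is Theorem 5.3, which proves the first of the two complex theorems above in every characteristic.

Theorems 4.7 and 5.3 are independent of [JL].

## 1.3 Further directions

We do not settle the question for varieties that are not Frobenius split when $p\le p(n)$, and our $p(n)$ is not explicit. By Theorem 5.1, what remains is exactly to prove $H^2(X,T_X)=0$.

## 1.4 Conventions and notation

The field $k$ is algebraically closed of characteristic $p>0$. A *flag variety* is a quotient $G/P$, with $G$ semisimple and $P$ a reduced parabolic subgroup. A variety is *$F$-split* if $\mathcal O\to F_*\mathcal O$ splits.

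A *valued field* is algebraically closed and complete for a nontrivial non-archimedean absolute value. Extensions of valued fields are isometric. The valuation rings of $K,K'$ are $R,R'$. Every valued field has a spherically complete extension, over which finite-dimensional normed spaces have orthogonal bases.

For $G$ adjoint, $\mathcal B$ is the variety of Borel subgroups and $N=\dim\mathcal B$. Points of $\mathcal B$ are *chambers*. For a set $J$ of nodes of the Dynkin diagram, a *$J$-residue* is a fibre of the map from $\mathcal B$ to the variety of parabolics of Levi type $J$. An *$i$-panel* is an $\{i\}$-residue; it is a projective line. For a weight $\mu$ we put $\mu_i=\langle\mu,\alpha_i^\vee\rangle$.

The set $I$ of *marked nodes* of $G/P$ consists of those $i$ whose panels are not contracted by $\mathcal B\to G/P$. A *Chevalley model* of $G/P$ is the smooth $R$-model defined by a split semisimple $R$-model of $G$. We refer to [BK] for Schubert and Bott–Samelson varieties.

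# 2. Technical tools

## 2.1 Gauss points

Let $Y$ be a projective variety over a valued field $K$. We use the Berkovich space $Y^{\rm an}$ [Ber] only as a set. Its elements are the points of $Y$ over extensions of $K$, two being identified if they agree in a common extension. A representative is said to *realise* its class over $K$. A projective $R$-model with special fibre $Y_0$ gives a reduction map $Y^{\rm an}\to Y_0$.

Call a flat projective model *prime* if $Y_0$ is irreducible and generically reduced. Such a model is smooth at the generic point $\eta$ of $Y_0$. Its local ring there is a valuation ring with the same value group as $K$. The corresponding *Gauss point* $\xi\in Y^{\rm an}$ is the only point reducing to $\eta$. The Gauss point over an extension of $K$ maps to the Gauss point over $K$.

**Lemma 2.1.** *Let $\mathcal Y$ be a prime model of $Y$, let $g:\tilde Y\to Y$ be a proper birational morphism of varieties, and let $A\subset Y$ be closed. Let $\varphi$ be regular on $g^{-1}(Y\setminus A)$, with $|\varphi(\xi)|\le1$. Then $\varphi$ is integral over $\mathcal O_{\mathcal Y,z}$ for every $z\in Y_0$ outside the closure of $A$. In particular $|\varphi(\zeta)|\le1$ whenever $g(\zeta)$ reduces to such a point.*

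*Proof.* Choose a form $s_0$ of high degree that vanishes on the closure of $A$ but not at $z$. Complete it to forms $s_0,\dots,s_d$ defining a finite map $\mathcal Y\to\mathbb P^d_R$, where $d=\dim Y$. Put $t_r=s_r/s_0$.

Since $g$ is proper, $\varphi$ is integral over $K[t]$, so its minimal polynomial has coefficients in $K[t]$. The only extension of the Gauss valuation of $K(t)$ to $K(Y)$ is $\xi$. Hence all conjugates of $\varphi$ have absolute value at most one, and the coefficients lie in $R[t]$. ∎

The next lemma is a form of the theorem of Matsusaka and Mumford [MM].

**Lemma 2.2.** *Two smooth projective models of $Y$ are isomorphic if they have the same Gauss point and carry ample line bundles with the same generic fibre $L$.*

*Proof.* Rescale the identification so that the two bundles define the same norm on $L$ at $\xi$. For $m\gg0$, the sections of either model of $L^m$ form a lattice whose reduction is the space of sections on the integral special fibre. This lattice is therefore the unit ball of the norm at $\xi$. So the two section rings agree in large degrees. ∎

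## 2.2 Limits of Schubert classes

Let $\mathcal X$ be a smooth projective $R$-model of $X=G/P$. Assume it is obtained by base change from a discrete valuation ring with residue field $k$, over whose fraction field $X$ is split. The *limit* $A_0$ of a subvariety $A\subset X_{K'}$ is the cycle of the special fibre of its closure. We extend this linearly to cycles.

Limits preserve intersection numbers. Indeed, in complementary dimensions these are the Euler characteristics $\chi(\mathcal O_A\otimes^{L}\mathcal O_B)$, which are constant in flat families.

**Lemma 2.3.** *Suppose $T_{X_0}$ is nef.*

1. *Effective cycles of complementary dimensions on $X_0$ have non-negative intersection number.*
2. *If an effective cycle $A$ on $X_{K'}$ has $m$ times a Schubert class, then $A_0$ has at most $m$ components, counted with multiplicity.*
3. *Subvarieties with different Schubert classes have different limits.*

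*Proof.* (1) This is a case of Fulton–Lazarsfeld positivity. Let $n=\dim X_0$, and let $C$ run over the components of the normal cone of $A\cap B$ in $A\times B$. Then $A\cdot B$ is a positive combination of the numbers $\int_{\mathbb P(C\oplus1)}c_n(Q)$, where $Q$ is the universal quotient of $T_{X_0}\oplus\mathcal O$ [Ful, §6.1].

The bundle $Q$ is nef, so $F^{e*}Q\otimes H$ is ample for $H$ ample. Its top Chern class is positive [FL]. Divide by $p^{en}$ and let $e\to\infty$.

(2) Let $X^v$ be the Schubert varieties of dimension complementary to $A$. Their classes form the dual basis, so $\sum_v A_0\cdot X^v_0=m$. By (1), every component of $A_0$ contributes a non-negative integer to each term. A power of an ample class is rationally equivalent to a combination of the $X^v$, and this relation specialises [Ful, §20.3]. Hence every component contributes at least one to the sum.

(3) The numbers $A_0\cdot X^v_0$ determine the class of $A$. ∎

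Thus, when $T_{X_0}$ is nef, the closure of a subvariety $A$ with a Schubert class is a prime model. We write $\xi(A)$ for its Gauss point.

# 3. The reconstruction theorem

In this chapter $K$ is spherically complete and $G$ is adjoint.

## 3.1 Markings

**Definition.** A *marking* of a panel over $K'$ is an $R'$-model of it isomorphic to $\mathbb P^1_{R'}$. We identify a marking with its Gauss point. A *system of markings* assigns one to every panel over every extension of $K$, compatibly with further extension.

A system defines operators $D_i$ on $\mathcal B^{\rm an}$: realise a point by a chamber, and take the Gauss point of its $i$-panel. Clearly $D_i^2=D_i$. The system is *braided* if the $D_i$ satisfy the braid relations of the Weyl group over every extension of $K$.

**Lemma 3.1.** *Let $\mathcal R$ be an $\{i,j\}$-residue embedded in the generic fibre of a projective $R'$-scheme $\mathcal U$. Suppose that the panels of $\mathcal R$, with their markings, are fibres of two smooth $\mathbb P^1$-fibrations of $\mathcal U$. Then the braid relation for $i,j$ holds at every chamber of $\mathcal R$.*

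*Proof.* Let $m=\dim\mathcal R$. Start at a chamber and pull back the two fibrations alternately, $m$ times. The two possible orders give two towers of $\mathbb P^1$-bundles. Their Gauss points map to the two sides of the braid relation.

Each tower surjects onto the closure of $\mathcal R$, whose special fibre is therefore irreducible of dimension $m$. A point of $\mathcal R^{\rm an}$ reducing to the generic point of this fibre lifts to either tower. For dimension reasons the lift is the Gauss point. So the two images coincide. ∎

From now on fix a braided system and a reduced word $(i_1,\dots,i_N)$ for the longest element of the Weyl group. A *generic gallery* over $K_0$ is a sequence of chambers $c_a\in\mathcal B(K_a)$, with $K_0\subset\dots\subset K_N$, such that $c_a$ realises over $K_{a-1}$ the Gauss point of the $i_a$-panel of $c_{a-1}$.

The operator $D=D_{i_N}\cdots D_{i_1}$ satisfies $DD_i=D_iD=D$. Any two chambers are joined by a chain of panels, so $D$ is constant. Call its value $v$. The last chamber of a generic gallery realises $v$ over $K_0$. It is Zariski generic, being the image of the generic point of a Bott–Samelson variety.

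**Lemma 3.2.** *Trivialise a line bundle $L$ on $\mathcal B$ at the generic point. Then $H^0(\mathcal B,L)$ has a basis that is orthonormal at $v$ over every extension of $K$.*

*Proof.* Build a generic gallery over $K$, taking for $K_a$ the completed algebraic closure of $K_{a-1}(t_a)$ with the Gauss valuation. The value group does not grow, so there is an orthonormal basis over $K$.

The same construction over $K'$ makes the same gallery generic over $K'$. The residues of the $t_a$ are then algebraically independent over the residue field of $K'$. Hence the residue fields of $K_N$ and $K'$ are linearly disjoint over that of $K$, which is algebraically closed. So the basis stays orthonormal. ∎

## 3.2 Opposite chambers

If two panels are defined over the same field, taking their Gauss points in either order gives the Gauss point of the product model. Thus $D_i\times1$ and $1\times D_j$ commute on $(\mathcal B\times\mathcal B)^{\rm an}$. The operator $D\times D$ is constant, and its value $u$ is fixed by all $D_i\times1$ and $1\times D_j$.

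Let $i\mapsto i^*$ be the opposition involution. Let $c,d$ be opposite chambers, with $i$-panel $\Pi\ni c$ and $i^*$-panel $\Pi'\ni d$. The non-opposite pairs in $\Pi\times\Pi'$ form the graph of an isomorphism $\Pi\to\Pi'$, the *projection*.

**Proposition 3.3.** *If $(c,d)$ realises $u$, then every such projection preserves the markings.*

*Proof.* Let $L_i$ be the line bundle of degree $\delta_{ij}$ on $j$-panels. One component of the divisor of non-opposite pairs is defined by a tensor $b\in H^0(L_i)\otimes H^0(L_{i^*})$. This tensor vanishes on the diagonal, which is the closed $G$-orbit. On $\Pi\times\Pi'$ it is a bilinear form defining the projection. Put
$$[c,c';d,d']=\frac{b(c,d)\,b(c',d')}{b(c,d')\,b(c',d)}.$$

Suppose the projection does not preserve the markings. Then the normalised reduction of $b|_{\Pi\times\Pi'}$ has rank one. This property depends only on $u$.

Let $(c',d')$ realise, over a field of definition of $(c,d)$, the Gauss point of the product of a panel through $c$ and a panel through $d$. We claim that
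$$\bigl|[c,c';d,d']-1\bigr|<1.\tag{3.1}$$
If the types of the panels are not $(i,i^*)$, then $b$ has degree zero in one variable on their product, and the cross-ratio is $1$. Otherwise we use that $u$ is fixed by $D_i\times D_{i^*}$. We may therefore assume that $(c,d)$ itself realises the Gauss point of $\Pi\times\Pi'$ over a field of definition of these panels. In normalised coordinates all four values of $b$ are then units, and (3.1) follows from the rank being one.

Now let $(c_0,d_0)$ realise $u$ and be defined over $K_0$. Take generic galleries from $c_0$ and from $d_0$, one after the other. The class of the whole configuration does not depend on how their steps are interleaved. Hence (3.1) applies to each $[c_{a-1},c_a;d_{e-1},d_e]$. Multiplying over $a$ and $e$ gives
$$\bigl|[c_0,c_N;d_0,d_N]-1\bigr|<1.$$

Put $f=b(\cdot,d_0)/b(c_0,d_0)$ and $g=b(c_0,\cdot)$. Since $(c_N,d_N)$ realises $u$ over $K_0$, we get $|b-f\otimes g|_u<|f|_v|g|_v$. Choose bases $f_r$ and $g_s$ as in Lemma 3.2. The products $f_r\otimes g_s$ are orthonormal at $u$, so
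$$b-f\otimes g=\sum a_{rs}\,f_r\otimes g_s,\qquad |a_{rs}|<|f|_v|g|_v .$$
Evaluate at $(c_N,c_N)$, where $b$ vanishes. This gives $|f|_v|g|_v<|f|_v|g|_v$, which is absurd. ∎

## 3.3 Reconstruction

We now transport markings from one fixed opposite chamber, in the manner of Tits' rigidity theorem [Tit, Thm. 4.1.1].

**Theorem 3.4.** *Over some extension of $K$, the point $v$ is the Gauss point of a Chevalley model of $\mathcal B$.*

*Proof.* Let $(c,d)$ realise $u$ and be defined over $K_0$. Let $T=c\cap d$. The $j$-panel of $d$ contains two $T$-fixed points, namely $d$ and the projection $d_j$ of $c$.

Their reductions in the marking are distinct. Indeed, as above we may take $(c,d)$ generic in the product of the two panels, and then Proposition 3.3 applies. So the marking is given by a coordinate with a zero at $d$ and a pole at $d_j$.

The torus $T$ scales these coordinates by a basis of its character group. Choose a Chevalley model in which $T$ extends to a split torus. After conjugating by an element of $T(K_0)$, it induces our markings on all panels through $d$.

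Take a generic gallery $c_0=c,\dots,c_N$ over $K_0$. We show by induction that it is also generic for the Chevalley model, and that in this model $c_a$ and $d$ have opposite reductions. Assume this up to $c_{a-1}$. The pair $(c_{a-1},d)$ realises $u$ over $K$. Hence both markings on the next panel are obtained by projection from the same marking on a panel of $d$, and they agree. Only one point of the reduced panel fails to be opposite to the reduction of $d$, and the generic point $c_a$ avoids it.

Thus $c_N$ reduces to the image of the generic point of a Bott–Samelson variety, which is the generic point of the special fibre. ∎

**Corollary 3.5.** *Let $\mathcal X$ be a smooth projective model of $G/P$. Suppose there is a braided system with the following property: for $i\in I$, the image of each $i$-panel has irreducible limit in $\mathcal X$, and the marking reduces to the generic point of that limit. Then $\mathcal X$ becomes a Chevalley model over an extension of $K$.*

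*Proof.* Let $r:\mathcal B^{\rm an}\to X_0$ be projection followed by reduction. For every $x$, the point $r(x)$ lies in the closure of $r(D_ix)$. This follows from the hypothesis when $i\in I$, and the two points are equal otherwise. So the closure of $r(v)$ contains every $r(x)$, and $r(v)$ is the generic point of $X_0$. The same holds over every extension. Apply Theorem 3.4 and Lemma 2.2. ∎

# 4. The rigidity theorem

## 4.1 The setup

Let $\mathcal X$ be as in §2.2, with $T_{X_0}$ nef. We enlarge $K$ freely, keeping it spherically complete.

Write $X=G/P$ with $G$ adjoint and with $I$ meeting every component of the Dynkin diagram. By the exceptional isomorphisms of flag varieties [Dem], we may assume that no marked component is $(C_n,\{1\})$, $(B_n,\{n\})$, or $G_2$ with only its short node marked. Nodes are numbered as in Bourbaki.

Let $L$ have weight $\lambda=\sum_{i\in I}\omega_i$. The extensions to $\mathcal X$ of the bundles of weight $\omega_i$, $i\in I$, are nef by Lemma 2.3(1). Some positive combination of them is ample. So the extension of $L$ is ample.

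We write $X_\mu(c)$ for the Schubert variety attached to a weight $\mu\in W\lambda$ and a chamber $c$. If $\mu_i\le0$, it depends only on the $i$-panel of $c$. If $\mu_i>0$, then as $c$ moves in an $i$-panel these varieties sweep out $X_{s_i\mu}$ birationally. We say that $\nu'$ *covers* $\nu$ if $X_\nu(c)$ is a divisor in $X_{\nu'}(c)$.

## 4.2 Markings from Schubert varieties

Let $\nu_i<0$ and let $\Pi$ be an $i$-panel. The sweeping gives a dominant rational map $X_\nu\dashrightarrow\Pi$. Let $\gamma_i^\nu(\Pi)$ be the image of $\xi(X_\nu)$. By Abhyankar's inequality its residue field has transcendence degree one, so it is the Gauss point of a marking. This construction is compatible with extension of $K$.

**Lemma 4.1.** *If $t\in\Pi(K')$ realises $\gamma_i^\nu(\Pi)$, then $\xi(X_{s_i\nu}(t))$ maps to $\xi(X_\nu)$ in $X^{\rm an}$.*

*Proof.* The assertion depends only on the class of $t$. Let $x$ realise $\xi(X_\nu)$, let $t$ be its image in $\Pi$, and let $K'$ be the completed algebraic closure of $K(t)$. The reduction of $x$ has transcendence degree at least $\dim X_\nu-1$ over the residue field of $K'$. It is therefore generic in the limit of $X_{s_i\nu}(t)$. ∎

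**Lemma 4.2.** *If $\nu'$ covers $\nu$, and $\nu_i$ and $\nu'_i$ are both negative, then $\gamma_i^\nu=\gamma_i^{\nu'}$.*

*Proof.* Put $\mu=s_i\nu$ and $\mu'=s_i\nu'$. The lifting property of the Bruhat order gives $X_\mu(t)\subset X_{\mu'}(t)$. Let $t$ realise $\gamma_i^\nu(\Pi)$, and let $\zeta\in X_{\nu'}^{\rm an}$ be the image of $\xi(X_{\mu'}(t))$. Then $\zeta$ maps to the class of $t$, so it suffices to show $\zeta=\xi(X_{\nu'})$.

Suppose not. The closure $Z$ of the reduction of $\zeta$ then has dimension at most $\dim X_{\mu'}$. After extension of the residue field it contains the limit of $X_{\mu'}(t)$, and so equals it. By Lemma 4.1, $Z$ also contains the limit of $X_\nu$, which has the same dimension. Lemma 2.3(3) gives $\mu'=\nu$. But $\mu'_i>0>\nu_i$. ∎

For a marked node $a$ and the path $a=i_1,\dots,i_m=i$ in the diagram, put
$$\nu(a,i)=s_{i_m}\cdots s_{i_1}\lambda .$$
Its Schubert variety has dimension $m$, and its $i$-th coordinate is negative.

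**Lemma 4.3.** *If the paths to $i$ from marked nodes $a$ and $b$ meet only at $i$, then $\gamma_i^{\nu(a,i)}=\gamma_i^{\nu(b,i)}$.*

*Proof.* Let $w_t$, $0\le t\le r$, be the product of the first $t$ reflections on the path from $a$, stopping before $i$. Define $w'_{t'}$, $0\le t'\le r'$, likewise for $b$. These two sets of elements commute. Consider the weights $s_iw_tw'_{t'}\lambda$ with $t=r$ or $t'=r'$. They have negative $i$-th coordinate, and they join $\nu(a,i)$ to $\nu(b,i)$ by covers. Apply Lemma 4.2. ∎

## 4.3 Residues of rank two

Let $j,l$ be joined by a simple or double edge, and let $\mathcal R$ be a $\{j,l\}$-residue over $K$. The variety $Y$ of $l$-panels of $\mathcal R$ is:

- $\mathbb P^2$, for a simple edge;
- a symplectic $\mathbb P^3$, for a double edge with $j$ short;
- the quadric $Q^3$, for a double edge with $j$ long.

The $j$-panels are the lines in $Y$, isotropic in the second case. The $l$-panel $y$ is the family of such lines through $y$. Call their union $C_y$.

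Let $\theta\in W\lambda$ satisfy $\theta_j>0$ and $\theta_l\ge0$. Put
$$\theta^0=s_l\theta,\qquad \theta^1=s_j\theta^0,\qquad\theta^2=s_l\theta^1,$$
and $\theta^3=s_j\theta^2$ for a double edge. Each $\theta^{r+1}$ covers $\theta^r$.

The varieties $X_{\theta^0}(y)$ form a locally trivial bundle $\tilde\Sigma\to Y$, which we call *the family $(\theta,j)$*. Its restriction to an $r$-dimensional Schubert variety of $Y$ maps birationally onto $X_{\theta^r}$. In particular, $\tilde\Sigma$ maps birationally onto a Schubert variety $\Sigma$, and we obtain $f:\Sigma\dashrightarrow Y$.

For a cycle $Y'$ on $Y$, let $\Sigma(Y')$ be the push-forward to $X$ of its preimage. Linear subspaces of $Y$ and hyperplane sections of $Y$ have Schubert classes. The other proper linear sections of $Q^3$ have twice a Schubert class. The same then holds for the cycles $\Sigma(Y')$.

When $Y'$ has a Schubert class, its preimage maps birationally onto $\Sigma(Y')$. We let $\xi(Y')\in Y'^{\rm an}$ be the image of $\xi(\Sigma(Y'))$. With this notation, $\gamma_j^{\theta^1}(\ell)=\xi(\ell)$, and $\gamma_l^{\theta^2}(y)$ is the projection of $\xi(C_y)$ from $y$.

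When $Y=Q^3$, call the family *linear* if $f$ is defined by sections of $L$ and $X_{\theta^1}$ has $L$-degree one.

**Proposition 4.4.**

1. *The point $\xi(Y)$ is the Gauss point of a model $\mathcal Y$ that is a projective space or a smooth quadric over $R$. There is a dense open $U\subset Y_0$ with the following property. For every line or hyperplane section $Y'$, over any extension, whose reduction meets $U$, the point $\xi(Y')$ is the Gauss point of the closure of $Y'$ in $\mathcal Y$.*
2. *If $Y$ is a projective space, or the family is linear, then $\gamma_j^{\theta^1}$ and $\gamma_l^{\theta^2}$ are the markings induced by $\mathcal Y$ on all panels of $\mathcal R$.*

*Proof.* (1) Choose linear coordinates on $Y$ that are orthonormal at $\xi(Y)$. Let $\mathcal Y\subset\mathbb P^m_R$ be the resulting closure. The map $f$ extends to an open subscheme $\mathcal V$ of the closure of $\Sigma$ that is smooth over $R$ and has non-empty special fibre $V_0$. The closure $Z$ of $f(V_0)$ lies in no hyperplane.

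Shrink $\mathcal V$ so that $\tilde\Sigma\to\Sigma$ is an isomorphism over its generic fibre, and so that $V_0$ is flat over $Z$, with smooth open image $U$. The fibrewise criterion for regular sequences gives:

$(*)$ Let $\mathcal Y'\subset\mathcal Y$ be locally cut out by $e$ equations. Suppose its generic fibre $Y'$ has codimension $e$, and its special fibre meets $U$ in codimension $e$. Then $f^{-1}(\mathcal Y')$ is flat. Hence $\Sigma(Y')_0$ restricts on $V_0$ to the cycle of $f^{-1}(Y'_0)$.

Apply $(*)$ to a general linear section of codimension $\dim Z$. Its limit has at least $\deg Z$ components, so $\deg Z\le\deg Y$ by Lemma 2.3. On the other hand $\deg Z\ge\operatorname{codim}_{\mathbb P^m}Z+1$. Since $Z\subset Y_0$, it follows that $Z=Y_0$ and that $Y_0$ is integral.

Suppose $Y_0$ is a singular quadric. Its tangent hyperplane section at a point of $U$ is then a pair of planes, possibly equal, through that point. Lifting this hyperplane and applying $(*)$ contradicts Lemma 2.3. So $\mathcal Y$ is smooth.

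The assertion about $Y'$ follows from $(*)$, the irreducibility of $\Sigma(Y')_0$, and the flatness of $V_0\to U$.

(2) We first record a consequence of Lemma 2.1.

$(**)$ Let $Y''\subset Y'$ have Schubert classes, and let $\xi(Y')$ be the Gauss point of the closure of $Y'$. Let $C\subset Y'$ be cut out by an integral linear form $x$ whose reduction does not vanish on $Y'_0$. If $\xi(Y'')$ reduces into $C_0$, then $\Sigma(Y'')_0$ lies in the support of $\Sigma(C)_0$.

This is clear if $Y''\subset C$. Otherwise choose a coordinate $x'$ that does not vanish at the reduction of $\xi(Y'')$. The function $x'/x$ has absolute value one at $\xi(Y')$ and greater than one at $\xi(Y'')$. Apply Lemma 2.1 to $\Sigma(Y')$, with $A$ the support of $\Sigma(C)$.

*Lines.* Suppose $\xi(\ell)$ reduces to a closed point $z$ of $\ell_0$. If $Y=\mathbb P^2$, put $Y'=Y$. Otherwise let $Y'\supset\ell$ be a hyperplane section whose reduction is general among those containing $\ell_0$. Then $Y'_0$ is smooth and meets $U$.

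Let $C\subset Y'$ be a hyperplane section whose reduction is general through $z$. By $(*)$, the cycle $\Sigma(C)_0$ has a component $S$ dominating $C_0$. As $C_0$ varies so does $S$, and we may assume $S\ne\Sigma(\ell)_0$. By $(**)$,
$$\Sigma(C)_0\ \ge\ S+\Sigma(\ell)_0 .$$
If $Y$ is a projective space, this contradicts Lemma 2.3.

If the family is linear, scale the sections defining $f$ to have norm one at $\xi(\Sigma)$. We may assume that $\mathcal V$ was chosen so that they generate the extension of $L$ there. By Lemma 2.1 they are integral everywhere, so they restrict to regular sections on the normalisation of $S$. They map $S$ dominantly to the conic $C_0$. A general member of their linear system thus has at least two components, and $\deg_L S\ge2$. The displayed inequality gives $2\ge2+1$, a contradiction.

*Pencils.* For $Y=\mathbb P^2$ we have $C_y=Y$, and (1) suffices. Let $\dim Y=3$, and suppose $\gamma_l^{\theta^2}(y)$ is not the induced marking. A line realising it then reduces to a line $\ell_0$ defined over the residue field of the ground field. By Lemma 4.1, $\xi(C_y)$ reduces into $\ell_0$.

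By $(**)$, we get $\Sigma(C_y)_0=\Sigma(C)_0$ for every hyperplane section $C$ with $C_0\supset\ell_0$. But the general such $C_0$ meets $U$, and by $(*)$ the limit $\Sigma(C)_0$ varies with $C_0$. ∎

When $Y=\mathbb P(E)$ is a symplectic $\mathbb P^3$, the model comes from a lattice $\Lambda(\theta)\subset E$, defined up to homothety. We must still show that the symplectic form does not degenerate on it.

**Lemma 4.5.** *Let $j$ be short and $l$ long, and consider families $(\theta,j)$ and $(\tau,l)$. If $\gamma_l^{\theta^2}=\gamma_l^{\tau^1}$, then $\Lambda(\theta)$ is homothetic to a self-dual lattice.*

*Proof.* The base of the second family is the Lagrangian Grassmannian $Q$ of $E$. Its model from Proposition 4.4(1) is a smooth quadric, so it comes from a self-dual lattice $\Lambda'$. Put $\Lambda=\Lambda(\theta)$. The $l$-panels are the lines $\mathbb P(y\wedge y^\perp)\subset Q$. By hypothesis, the norms defined by $\bigwedge^2\Lambda$ and $\bigwedge^2\Lambda'$ are proportional on every such line whose reduction meets a certain dense open $U\subset Q_0$.

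Choose a basis $e_1,\dots,e_4$ of $\Lambda'$ that is orthogonal for $\Lambda$, with $\Lambda$-norms $a_1\ge\dots\ge a_4$. Scale $\Lambda$ so that $a_1a_2=1$. Let $Z\subset Q_0$ be the common zero locus of the Plücker coordinates $p_{rs}$ with $a_ra_s=1$. A $\Lambda'$-primitive vector representing a point of $Q$ has $\Lambda$-norm less than one if it reduces into $Z$, and equal to one otherwise.

We have $Z\ne Q_0$, since $p_{12}=0$ is a singular hyperplane section of $\mathrm{Gr}(2,4)$ and $Q_0$ is a smooth one.

Suppose the $a_r$ are not all equal. The chosen coordinates then vanish on a plane in $\mathrm{Gr}(2,4)$. This plane is $\mathbb P(e_4\wedge E)$ if $a_2>a_4$, and $\mathbb P(\bigwedge^2\langle e_2,e_3,e_4\rangle)$ otherwise. So $Z$ contains a line. Every point of $Q_0$ lies on a line meeting that line. Hence some line meets both $Z$ and $U\setminus Z$. On a lift of it the two norms are not proportional, a contradiction. ∎

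## 4.4 Conclusion

Choose a marked node $a$ in each component of the diagram, as follows.

- In a simply-laced component, take any marked node.
- In type $G_2$, take the long node.
- In types $B$, $C$ and $F$, take the marked short node nearest to the double edge. If no short node is marked, take the marked node nearest to the double edge.

For $i$ in the component of $a$, put $\gamma_i=\gamma_i^{\nu(a,i)}$. If $i\in I$, then Lemma 4.3 gives $\gamma_i=\gamma_i^{s_i\lambda}$. This is the Gauss point of the image of the panel in $X$, as Corollary 3.5 requires.

**Proposition 4.6.** *The system $\gamma$ is braided.*

*Proof.* *Non-adjacent nodes $i,l$.* Let $\nu$ be the weight defining $\gamma_i$. If $\nu_l>0$, replace $\nu$ by $s_l\nu$, using Lemma 4.2. Now both $\nu$ and $s_i\nu$ have non-positive $l$-th coordinate. So on a residue $\Pi_i\times\Pi_l$, the marking of $\Pi_i\times\{t\}$ does not depend on $t$. The same holds with $i$ and $l$ exchanged. Hence $D_iD_l=D_lD_i$.

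*Simple and double edges.* Let the edge be $\{j,l\}$, with $j$ nearer to $a$. Put $\theta=s_j\nu(a,j)$, so that $\theta_j>0$ and $\theta_l=\lambda_l\ge0$. The weights $\theta^1,\theta^2$ equal $\nu(a,j),\nu(a,l)$ if $l\notin I$, and cover them otherwise. Hence
$$\gamma_j=\gamma_j^{\theta^1},\qquad\gamma_l=\gamma_l^{\theta^2}.$$
By Lemma 3.1, it suffices to show that these markings come from a Chevalley model of the residue. For a simple edge this is Proposition 4.4.

Suppose the edge is double and $j$ is long. Then no short node of this component is marked. The path from $a$ to $l$ is a diagram of type $B$ with only its first node marked. So $\Sigma$ lies in a quadric on which $L=\mathcal O(1)$. It is a cone over $Q^3$, and $f$ is the projection from its linear vertex, which may be empty. The family is linear, and Proposition 4.4 applies.

Suppose the edge is double and $j$ is short. We must show that $\Lambda(\theta)$ is self-dual up to homothety. There are three cases.

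(i) *A long node $b$ of this component is marked.* Take $\tau=s_l\nu(b,l)$. Then $\tau^1$ equals or covers $\nu(b,l)$. Lemmas 4.2 and 4.3 give $\gamma_l^{\tau^1}=\gamma_l$, and Lemma 4.5 applies.

In the remaining cases, number the short nodes together with $l$ as a diagram $C_n$, so that $j=n-1$ and $l=n$.

(ii) *In this numbering $a\ge2$.* Take $\tau=s_{n-2}\cdots s_{a-1}\nu(a,j)$. In the standard coordinates of $C_n$, its last two entries are the entries $a-1$ and $a$ of $\lambda$. So $\tau_l>0$ and $\tau_j\ge0$. The reflections $s_{a-1},\dots,s_{n-2}$ commute with $s_l$, and they lead from $\nu(a,l)$ to $s_l\tau$ by covers. Finally $\tau^1$ equals or covers $s_l\tau$. Again $\gamma_l^{\tau^1}=\gamma_l$, and Lemma 4.5 applies.

(iii) *In this numbering $a=1$.* By the exclusions of §4.1, the component is $(F_4,\{4\})$. Return to the numbering of $F_4$, so that $j=3$ and $l=2$. We use three families, whose weights we list in the basis of fundamental weights.

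| family | weight 0 | weight 1 | weight 2 | weight 3 |
|---|---|---|---|---|
| $(\theta,3)$ | $(0,0,1,-1)$ | $(0,1,-1,0)$ | $(1,-1,1,0)$ | $(1,0,-1,1)$ |
| $(\sigma,3)$ | $(-1,0,1,0)$ | $(-1,1,-1,1)$ | $(0,-1,1,1)$ | |
| $(\tau,2)$ | $(-1,1,0,-1)$ | $(0,-1,2,-1)$ | | |

Here $\tau^1=s_4\sigma^2$ covers $\sigma^2$. By Lemmas 4.2 and 4.5, we may take $\Lambda(\sigma)$ self-dual. Also $\sigma^1=s_1\theta^3$ covers $\theta^3$, so $\gamma_3^{\theta^3}=\gamma_3^{\sigma^1}$.

Let $\ell\subset E$ be a Lagrangian plane. The marking $\gamma_3^{\theta^3}$ of $\mathbb P(\ell)$ is the image of $\xi(Y)$ under
$$\mathbb P(E)\dashrightarrow\mathbb P(E/\ell)\simeq\mathbb P(\ell).$$
It is therefore defined by the image of $\Lambda(\theta)$ in $E/\ell$. By self-duality, $\gamma_3^{\sigma^1}$ is defined by the image of $\Lambda(\sigma)$.

So the two dual norms on $E^*$ are proportional on every Lagrangian plane. Any two vectors are orthogonal to a common non-zero vector, so these norms are proportional on $E^*$. Thus $\Lambda(\theta)$ is homothetic to $\Lambda(\sigma)$.

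*The triple edge.* Let $j$ be long and $l$ short. For a marked node $i\in\{j,l\}$, let $\mathcal U_i\to\mathcal M_i$ be the universal family of rational curves on $\mathcal X/R$ in the class of an $i$-panel. These curves have $L$-degree one, so the family is proper. They are free, since the tangent bundle is nef. Hence $\mathcal U_i\to\mathcal M_i$ is a smooth $\mathbb P^1$-fibration, and $\mathcal U_i\to\mathcal X$ is smooth [Kol, II.3.5.4]. The fibres of the first map give the markings $\gamma_i$.

If both nodes are marked, then $\mathcal U_j\simeq\mathcal X\simeq\mathcal U_l$, and Lemma 3.1 applies.

Otherwise, since $j$ is long, every line of its class is the image of a $j$-panel [CC]. So $\mathcal U_j\to\mathcal X$ is a smooth $\mathbb P^1$-fibration, whose fibres over $K$ are the $l$-panels. The universal curve over such an $R$-fibre is a smooth $R$-surface. It maps birationally onto the closure of $X_{s_ls_j\lambda}$, so its Gauss point is $\xi(X_{s_ls_j\lambda})$. Hence these fibres give the markings $\gamma_l$. Apply Lemma 3.1 to $\mathcal U_j$. ∎

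**Theorem 4.7.** *Let $\mathcal X$ be a smooth projective scheme over a discrete valuation ring with residue field $k$. Suppose that its geometric generic fibre is a flag variety and that its special fibre $X_0$ has nef tangent bundle. Then $X_0$ is the flag variety of the same type over $k$.*

*Proof.* After completion and a finite extension, the generic fibre is split, and we are in the situation of §4.1. By Proposition 4.6 and Corollary 3.5, $X_0$ becomes isomorphic to the flag variety over an extension of $k$. Since $k$ is algebraically closed, the two are isomorphic over $k$. ∎

# 5. The homogeneity theorems

## 5.1 Frobenius split varieties

We use Petrov's vanishing theorem [Pet, Thm. 1.1]. If $X$ is smooth, projective and quasi-$F$-split, and $L$ is ample, then $H^i(X,\Omega^j\otimes L)=0$ for $i+j>\dim X$. Every $F$-split variety is quasi-$F$-split.

**Theorem 5.1.** *For a smooth Fano variety $X$ over $k$ with nef tangent bundle, the following are equivalent.*

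1. *$X$ is a flag variety.*
2. *$X$ is $F$-split.*
3. *$X$ is quasi-$F$-split.*
4. *$H^2(X,T_X)=0$.*
5. *$X$ is the special fibre of a smooth projective scheme over a discrete valuation ring of characteristic zero.*

*Proof.* Flag varieties are $F$-split [MR], so (1) implies (2), which implies (3). With $n=\dim X$ we have $T_X=\Omega^{n-1}\otimes\omega_X^{-1}$, so (3) implies (4) by Petrov's theorem.

Under (4), $X$ lifts formally to $W(k)$. The ample bundle $\omega_X^{-1}$ lifts with it, so the lifting is algebraisable. This gives (5).

Under (5), the geometric generic fibre is Fano with nef tangent bundle, because ampleness and nefness pass to generisations. It is a flag variety by the theorem of Jiang and Li. Theorem 4.7 gives (1). ∎

**Corollary 5.2.** *Let $X$ be a smooth projective $F$-split variety with nef tangent bundle. Then a finite étale cover of $X$ has a smooth morphism onto an ordinary abelian variety whose fibres are all isomorphic to one flag variety.*

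*Proof.* Take the fibration $X\to M$ of [KW]. The base is $F$-split with numerically flat tangent bundle. By [EY], such a variety is an étale quotient of an ordinary abelian variety.

The geometric generic fibre is $F$-split, since the Frobenius trace of $X$ factors through the relative trace (see [GLP+]). By Theorem 5.1 it is a flag variety. So are the geometric fibres over a dense open subset of $M$. Join any other point of $M$ to this subset by a curve, and apply Theorem 4.7 over its normalisation. ∎

## 5.2 Complete flag varieties

Here no splitting hypothesis is needed. Over $\mathbb C$, the statement without a Fano assumption is due to [OSW].

**Theorem 5.3.** *Let $X$ be a smooth projective variety over $k$ with smooth $\mathbb P^1$-fibrations $\pi_i:X\to X_i$ onto projective varieties. Suppose the classes $C_i$ of their fibres form a basis of $N_1(X)_{\mathbb Q}$. Then $X$ is a complete flag variety $G/B$.*

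*Proof.* We use the reflection group and the towers of [OSWW] to prove that $X$ is $F$-split. Put $n=\dim X$, $\alpha_i=c_1(T_{\pi_i})$ and $\rho=-K_X/2$. Then $\alpha_i\cdot C_i=2$ and $\rho\cdot C_i=1$. Let $W$ be generated by the reflections $s_iD=D-(D\cdot C_i)\alpha_i$ of $N^1(X)$.

*The Weyl group.* With rational coefficients, $\alpha_i^2$ and the divisor classes of degree zero on $C_i$ are pulled back from $X_i$. So $\pi_i^*\pi_{i*}$ acts on polynomials in divisor classes as the divided difference $\partial_i=(1-s_i)/\alpha_i$. The class $\hat A(X)$ is also a pull-back. Hence the degree $n$ polynomial
$$Q(D)=\chi(X,D-\rho)=\int_X e^D\hat A(X)$$
satisfies $Q(s_iD)=-Q(D)$.

It follows that $Q$ vanishes on every hyperplane $(wC_i)^\perp$, so there are at most $n$ of these. Since $W$ preserves a lattice and the $C_i$ span, $W$ is finite. It has $N\le n$ reflections.

For $i\ne j$, pull back $\pi_i$ along $C_j\to X_i$. The resulting ruled surface has a section of self-intersection $\alpha_i\cdot C_j$. An ample class on $X_j$ pulls back to a non-zero nef class of degree zero on this section. So $\alpha_i\cdot C_j\le0$ by the Hodge index theorem. Thus the $\alpha_i$ and $C_i$ are the simple roots and coroots of a root system with Weyl group $W$.

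*The towers.* Fix $x\in X$ and a word $(i_1,\dots,i_r)$. Successive pull-backs of the $\pi_{i_a}$ give a tower of $\mathbb P^1$-bundles with sections, and a map $f:Z\to X$. The sections define normal crossing divisors $Z_1,\dots,Z_r$, where $Z_a$ is the tower of the word with the $a$-th letter deleted. Induction on $r$ gives
$$\int_Zf^*D^r=\partial_{i_1}\cdots\partial_{i_r}D^r,$$
$$f^*D\equiv\sum_a(D\cdot s_{i_r}\cdots s_{i_{a+1}}C_{i_a})\,Z_a,\qquad -K_Z\equiv\sum_aZ_a+f^*\rho .$$
The first formula is the same as on a flag variety. Applied to an ample $D$, it shows that $f$ is generically finite exactly when the word is reduced.

Take a reduced word for the longest element. The image $Y(x)$ of $f$ has dimension $N$, and no further letter enlarges it. So $Y(x)$ is the set of points joined to $x$ by chains of fibres.

Suppose $N<n$. Choose a subvariety $T\ni x$ of dimension $n-N-1$ meeting $Y(x)$ in a finite set. The family of towers over $T$ maps to $X$, with finite fibre over a general point of $Y(x)$. Its image is therefore a divisor. This divisor is a union of fibres of every $\pi_i$, so it is numerically trivial, which is impossible. Hence $N=n$.

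Anti-invariance now gives
$$Q(D)=\chi(\mathcal O_X)\,\Delta(D),\qquad\Delta(D)=\prod_{\beta>0}\frac{\langle D,\beta^\vee\rangle}{\langle\rho,\beta^\vee\rangle}.$$
In particular $D^n=n!\,\chi(\mathcal O_X)\Delta(D)$. The degree formula for flag varieties gives $\int_Zf^*D^n=n!\,\Delta(D)$. So $\deg f\cdot\chi(\mathcal O_X)=1$, and $f$ is birational.

*The nef cone.* Given a curve $\Gamma\subset X$, choose a shortest word whose tower has image containing $\Gamma$. This word is reduced, since a letter that does not enlarge the image can be deleted. A lift of $\Gamma$ lies in no $Z_a$. The formula for $f^*D$ then shows $D\cdot\Gamma\ge0$ for every dominant $D$. So the nef cone is the dominant cone, and $X$ is Fano.

*The splitting.* Return to the birational tower, and put $M=-K_Z-\sum Z_a$ and $H=f_*M$. The divisor $M-f^*H$ is exceptional and numerically $f$-trivial, so it vanishes by the negativity lemma. Thus $H\equiv\rho$ is an ample Cartier divisor.

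For $q=p^e$ large, choose a section of $(q-1)H$ that does not vanish at $x$. Pull it back and multiply by the equation of $(q-1)\sum Z_a$. This gives a section of $\omega_Z^{1-q}$ that is a unit times $(z_1\cdots z_n)^{q-1}$ at the point $\bigcap Z_a$. As in [MR], its Frobenius trace is a non-zero constant. So $Z$ is $F$-split, and so is $X$, because $f_*\mathcal O_Z=\mathcal O_X$.

*Lifting.* As in Theorem 5.1, $X$ lifts to a smooth projective $\mathcal X/W(k)$. The fibres of $\pi_i$ have trivial normal bundle. So $X_i$ is the special fibre of a smooth connected component of the relative Hilbert scheme. The universal family maps isomorphically to $\mathcal X$, since it does so on special fibres. Thus every $\pi_i$ lifts.

The geometric generic fibre is Fano. Its fibre classes are independent, since their pairing with the lifted $\alpha_i$ is the Cartan matrix. A line bundle of non-negative degree on all of them specialises to a nef bundle, and so is nef. Hence the lifted fibrations are all of its elementary contractions. By [OSWW] it is $G/B$, and the fibres are the panels.

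Mark each panel by the corresponding fibre in $\mathcal X$. This system is braided by Lemma 3.1, and Corollary 3.5 shows that $X$ is a complete flag variety. ∎

## 5.3 Large characteristic

Let $X$ be a smooth Fano $n$-fold over $k$ with nef tangent bundle. Put $L=\omega_X^{-1}$ and $t=n(n+1)$.

**Lemma 5.4.** *A non-zero section of $L^m$ has multiplicity at most $tm$ at every point. In particular $L^n\le t^n$.*

*Proof.* Let $q=p^e>m(n+1)$, and let $g:\mathbb P^1\to X$ have $L$-degree at most $n+1$. The bundle $F^{e*}F^e_*L^m$ is filtered by twists by $L^m$ of truncated symmetric powers of $\Omega_X$. Since $g^*\Omega_X$ is a sum of line bundles of non-positive degree, so are its truncated symmetric powers. A summand $\mathcal O(a)$ of $g^*F^e_*L^m$ therefore satisfies $qa\le m(n+1)$, whence $a\le0$.

So a section of $F^e_*L^m$ that vanishes at one point of such a curve vanishes along it. These curves connect any two points of $X$, by rational chain connectedness [Kol, V.2.13] and bend-and-break. Hence a non-zero section of $L^m$ lies in no $\mathfrak m_x^{[q]}L^m$, and its multiplicity is at most $n(q-1)$.

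Apply this to the power $\lfloor(q-1)/(m(n+1))\rfloor$ of a given section, and let $q\to\infty$. The bound on $L^n$ follows by counting jets. ∎

The next argument uses the differentiation and counting techniques of [EKL] and [Nak].

**Lemma 5.5.** *For every curve $C$ and point $x\in C$, we have $L\cdot C\ge\operatorname{mult}_xC/(nt^{n-1})$.*

*Proof.* Put $\varepsilon=L\cdot C/\operatorname{mult}_xC$. Let $E$ be the pull-back of $T_X$ to the normalisation of $C$, of genus $g$. If $A$ is a line bundle of degree $2g$, then $F^{e*}E\otimes A$ is globally generated for all $e$, by Serre duality. So are its divided powers. Letting $e\to\infty$, we see that $(\operatorname{Sym}^bE^\vee)^\vee$ is nef for every $b$.

Let $s\in H^0(L^m)$ have multiplicity $a$ at $x$, and multiplicity $b$ at a general point of $C$. Its Hasse derivatives of order $b$ give a non-zero section of $L^m\otimes\operatorname{Sym}^bE^\vee$. This section has at least $(a-b)\operatorname{mult}_xC$ zeros. Hence $a-b\le\varepsilon m$.

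The derivatives of $s$ of order less than $b$ vanish on $C$. So those of the initial form of $s$ at $x$ vanish on the tangent cone of $C$. Choose coordinates in which the first axis lies in this cone. The initial form then has degree at most $a-b\le\varepsilon m$ in the first variable. Its total degree is at most $tm$, by Lemma 5.4. Counting initial forms gives
$$h^0(L^m)\le(\varepsilon m+1)\binom{tm+n-1}{n-1}.$$
Letting $m\to\infty$, we obtain $1\le L^n\le n\varepsilon t^{n-1}$. ∎

**Theorem 5.6.** *For every $n$ there is an integer $p(n)$ such that every smooth Fano $n$-fold with nef tangent bundle, over an algebraically closed field of characteristic $p>p(n)$, is a flag variety.*

*Proof.* Mustață and Schwede [MS] show that $\omega_X\otimes A$ is very ample if $A$ is ample with Seshadri constant greater than $2n$ at every point. By Lemma 5.5, the bundle $L^{\otimes r}$ is therefore very ample for $r=2n^2t^{n-1}$. Its degree is at most $(rt)^n$, by Lemma 5.4.

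Smooth projective varieties of bounded dimension and degree form a bounded family over $\mathbb Z$ [Kle]. So all our varieties, in all characteristics, occur as geometric fibres of one smooth projective family over a scheme $H$ of finite type over $\mathbb Z$.

Let $B\subset H$ be the set of points whose geometric fibre is Fano with nef tangent bundle but is not a flag variety. Suppose $B$ has points over infinitely many primes. Then some irreducible component $H'$ of its closure dominates $\operatorname{Spec}\mathbb Z$.

The generic point of $H'$ specialises to a point of $B$, so its geometric fibre is Fano with nef tangent bundle. By the theorem of Jiang and Li, that fibre is a flag variety. Spreading out the isomorphism, we find that all geometric fibres over a dense open subset of $H'$ are flag varieties. This subset meets $B$, a contradiction. ∎

# Bibliography

[Ber] V. Berkovich, *Spectral theory and analytic geometry over non-Archimedean fields*, AMS, 1990.

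[BK] M. Brion, S. Kumar, *Frobenius splitting methods in geometry and representation theory*, Birkhäuser, 2005.

[CC] A. Cohen, B. Cooperstein, Line incidence systems from projective varieties, *Proc. Amer. Math. Soc.* 126 (1998).

[CP] F. Campana, T. Peternell, Projective manifolds whose tangent bundles are numerically effective, *Math. Ann.* 289 (1991).

[Dem] M. Demazure, Automorphismes et déformations des variétés de Borel, *Invent. Math.* 39 (1977).

[EKL] L. Ein, O. Küchle, R. Lazarsfeld, Local positivity of ample line bundles, *J. Differential Geom.* 42 (1995).

[EY] S. Ejiri, S. Yoshikawa, Varieties in positive characteristic with numerically flat log cotangent bundle, arXiv:2303.09894.

[FL] W. Fulton, R. Lazarsfeld, Positive polynomials for ample vector bundles, *Ann. of Math.* 118 (1983).

[Ful] W. Fulton, *Intersection theory*, 2nd ed., Springer, 1998.

[GLP+] Y. Gongyo, Z. Li, Z. Patakfalvi, K. Schwede, H. Tanaka, R. Zong, On rational connectedness of globally $F$-regular threefolds, *Adv. Math.* 280 (2015).

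[Gut] J. Gutt, *Hwang–Mok rigidity of cominuscule homogeneous varieties in positive characteristic*, arXiv:1305.5296.

[HM] J.-M. Hwang, N. Mok, Prolongations of infinitesimal linear automorphisms of projective varieties and rigidity of rational homogeneous spaces of Picard number 1 under Kähler deformation, *Invent. Math.* 160 (2005).

[JL] T. Jiang, J. Li, Homogeneity of convex rationally connected varieties, arXiv:2612.40929.

[Kle] S. Kleiman, Les théorèmes de finitude pour le foncteur de Picard, SGA 6, Exposé XIII.

[Kol] J. Kollár, *Rational curves on algebraic varieties*, Springer, 1996.

[KW] A. Kanemitsu, K. Watanabe, Projective varieties with nef tangent bundle in positive characteristic, *Compos. Math.* 159 (2023).

[MM] T. Matsusaka, D. Mumford, Two fundamental theorems on deformations of polarized varieties, *Amer. J. Math.* 86 (1964).

[Mor] S. Mori, Projective manifolds with ample tangent bundles, *Ann. of Math.* 110 (1979).

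[MR] V. Mehta, A. Ramanathan, Frobenius splitting and cohomology vanishing for Schubert varieties, *Ann. of Math.* 122 (1985).

[MS] M. Mustață, K. Schwede, A Frobenius variant of Seshadri constants, *Math. Ann.* 358 (2014).

[Nak] M. Nakamaye, Seshadri constants at very general points, *Trans. Amer. Math. Soc.* 357 (2005).

[OSW] G. Occhetta, L. Solá Conde, J. Wiśniewski, Flag bundles on Fano manifolds, *J. Math. Pures Appl.* 106 (2016).

[OSWW] G. Occhetta, L. Solá Conde, K. Watanabe, J. Wiśniewski, Fano manifolds whose elementary contractions are smooth $\mathbb P^1$-fibrations: a geometric characterization of flag varieties, *Ann. Sc. Norm. Super. Pisa* 17 (2017).

[Pet] A. Petrov, Decomposition of de Rham complex for quasi-$F$-split varieties, arXiv:2502.13356.

[PP] B. Pasquier, N. Perrin, Local rigidity of quasi-regular varieties, *Math. Z.* 265 (2010).

[Tit] J. Tits, *Buildings of spherical type and finite BN-pairs*, Lecture Notes in Math. 386, Springer, 1974.

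[TW] Y. Takahashi, K. Watanabe, Fano 4-folds with nef tangent bundle in positive characteristic, arXiv:2210.17055.

[Wat] K. Watanabe, Low-dimensional projective manifolds with nef tangent bundle in positive characteristic, *Comm. Algebra* 45 (2017).
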